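\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\Aut{{\rm \textsf{Aut}}}
\def\Soc{{\rm \textsf{Soc}}}
\def\Sym{{\rm \textsf{Sym}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{proofof}{\noindent {\bf Proof of Theorem \ref{main}.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{A short proof of the reduction theorem for block-transitive Steiner $3$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gan and Liu showed that a block-transitive point-primitive automorphism group of a nontrivial Steiner $3$-design is affine or almost simple. We give a short proof of their theorem. After the O'Nan--Scott theorem it uses only elementary counting, and all nonabelian simple groups are treated alike.
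\end{abstract}

\section{Introduction}

A {\it Steiner $t$-design} $\mathcal{D}=(\mathcal{P},\mathcal{B})$ consists of a set $\mathcal{P}$ of $v$ {\it points} and a set $\mathcal{B}$ of $b$ subsets of $\mathcal{P}$ of size $k$, the {\it blocks}, such that each $t$-subset of $\mathcal{P}$ lies in a unique block. We call $\mathcal{D}$ {\it nontrivial} if $t<k<v$. The permutations of $\mathcal{P}$ that map blocks to blocks form a group $\Aut(\mathcal{D})$. A subgroup $G$ of $\Aut(\mathcal{D})$ is {\it block-transitive} if it has a single orbit on $\mathcal{B}$, and {\it point-primitive} if its action on $\mathcal{P}$ is primitive. A primitive group is {\it affine} if its socle is elementary abelian, and {\it almost simple} if its socle is nonabelian simple.

A first step towards classifying block-transitive designs is to reduce to these two kinds of group. For Steiner $2$-designs with a point-primitive group this was done by Camina \cite{Camina}. For $t\geq4$ it follows from the theorem of Cameron and Praeger \cite{CP2} that a block-transitive group is $\lfloor t/2\rfloor$-homogeneous on points. For $t=3$, Huber \cite{Huber} determined the flag-transitive Steiner designs, and Zhan and Yang \cite{ZY} obtained the reduction for block size at most $6$. Gan and Liu then proved the following theorem.

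\begin{theorem}{\rm\cite{GL}}\label{main}
Let $\mathcal{D}$ be a nontrivial Steiner $3$-design, and suppose that $G\leq\Aut(\mathcal{D})$ is block-transitive and point-primitive. Then $G$ is affine or almost simple.
\end{theorem}

By the O'Nan--Scott theorem, the types to be excluded are simple diagonal, twisted wreath and product. For the first two, the proof in \cite{GL} relies on the fact that the Suzuki groups are the only nonabelian simple groups of order prime to $3$. The other simple groups are handled by a flag-transitivity criterion and a theorem from \cite{CP2}, and the Suzuki groups by estimates for subdegrees and outer automorphism groups. The product type takes a bound on fixed points, a numerical check of small cases, and an analysis of the possible shapes of a block.

We replace all of this by two short arguments. In the simple diagonal case the socle has orbits of length at most $v$ on blocks, and this forces an element of odd prime order to fix too many points. The product and twisted wreath types are excluded together: counting at most two families of triples shows that there are too few blocks. The only result we quote without proof, apart from first facts about finite groups, is the O'Nan--Scott theorem.

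Several ingredients have been used before. Counting invariant families of subsets is a standard method; see \cite{CP1}, and \cite{ADDP} for designs on grids. The family $\mathcal{X}$ in Proposition \ref{product} is also counted in \cite{GL}. Lemma \ref{param}(iii) is an integer version of the estimate $b/v>\sqrt{v}-2$ of Lan, Liu and Yin \cite{LLY}. The coprimality behind Lemma \ref{normal} appears in the diagonal case in \cite{GL,ZY}. Finally, Proposition \ref{diagonal} adapts the classical argument that a nonidentity collineation of a projective plane cannot have two centres.

\section{Notation and preliminaries}

Groups are finite and act on the right. For a group $H$ of automorphisms, a point $\alpha$ and a block $B$, we write $H_\alpha$ and $H_B$ for the stabilizers and put $H_{\alpha B}=H_\alpha\cap H_B$. A {\it triple} is a $3$-subset of $\mathcal{P}$. Two distinct blocks of a Steiner $3$-design have at most two points in common. The group $\Sym(\mathcal{Q})\wr S_m$ acts on $\mathcal{Q}^m$ in {\it product action}, by permuting the entries in each coordinate and permuting the coordinates.

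We need the O'Nan--Scott theorem only in the following coarse form.

\begin{theorem}{\rm\cite{LPS}}\label{ONS}
Let $G$ be a primitive permutation group on a finite set $\mathcal{P}$, neither affine nor almost simple. Then one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item {\rm(Simple diagonal type.)} The socle of $G$ can be identified with $N=T^m$, where $T$ is nonabelian simple and $m\geq2$, so that $N$ is transitive and $N_\alpha=\{(s,\ldots,s)\mid s\in T\}$ for some $\alpha\in\mathcal{P}$.
\item {\rm(Product or twisted wreath type.)} The set $\mathcal{P}$ can be identified with $\mathcal{Q}^m$, where $|\mathcal{Q}|\geq5$ and $m\geq2$, so that $G\leq\Sym(\mathcal{Q})\wr S_m$ in product action.
\end{enumerate}
\end{theorem}

The twisted wreath type is listed separately in \cite{LPS}, but it satisfies (ii) with $\mathcal{Q}=T$. Indeed, its socle $T^m$ is regular, with $T$ nonabelian simple and $m\geq2$. When $\mathcal{P}$ is identified with $T^m$, the socle acts by right multiplication and the stabilizer of the identity acts by automorphisms, which permute the $m$ simple factors.

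The first two parts of the next lemma are well known. We include the proofs.

\begin{lemma}\label{param}
Let $\mathcal{D}$ be a nontrivial Steiner $3$-design. Then
\begin{enumerate}[{\rm(i)}]
\item $bk(k-1)(k-2)=v(v-1)(v-2)$;
\item $v-2\geq(k-1)(k-2)$, and hence $v\geq2k$;
\item $b>v(u-1)$ for every integer $u\geq3$ with $u^2\leq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting triples gives (i). For (ii), take a block $B$ and points $\alpha\in B$, $\beta\notin B$. The blocks through $\{\alpha,\beta,\gamma\}$, for $\gamma\in B\setminus\{\alpha\}$, are $k-1$ distinct blocks that meet pairwise in $\{\alpha,\beta\}$. So $v-2\geq(k-1)(k-2)$, and $v-2k\geq(k-1)(k-4)\geq0$.

For (iii), suppose that $b\leq v(u-1)$. By (i),
\begin{equation}\label{eq1}
(v-1)(v-2)\leq(u-1)k(k-1)(k-2).
\end{equation}
With (ii) this gives $k(k-3)<v-1\leq(u-1)k$, so $k\leq u+1$. Substituting $v\geq u^2$ and $k\leq u+1$ in (\ref{eq1}), we get $(u^2-1)(u^2-2)\leq(u^2-1)(u^2-u)$. This is false for $u\geq3$.
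\end{proof}

Block-transitivity is used only through the following two lemmas. In both, $G$ is a block-transitive automorphism group of a nontrivial Steiner $3$-design.

\begin{lemma}\label{triples}
The size of every $G$-invariant set of triples is divisible by $b$.
\end{lemma}

\begin{proof}
Each triple of the set lies in exactly one block, and all blocks contain equally many of them.
\end{proof}

\begin{lemma}\label{normal}
Let $N$ be a normal subgroup of $G$ such that every prime divisor of $|N|$ divides $v$. If $v\not\equiv2\pmod4$, then every orbit of $N$ on blocks has length at most $v$.
\end{lemma}

\begin{proof}
The orbits of $N$ on blocks have a common length $n$, which divides both $|N|$ and $b$. Put $c=(v-1)(v-2)/2$. As $k(k-1)$ is even, $b$ divides $vc$ by Lemma \ref{param}(i). As $v\not\equiv2\pmod4$, the integer $c$ is coprime to $v$, and therefore to $n$. Hence $n$ divides $v$.
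\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $\mathcal{D}=(\mathcal{P},\mathcal{B})$ is a nontrivial Steiner $3$-design and $G\leq\Aut(\mathcal{D})$ is block-transitive. We begin with the simple diagonal type.

\begin{proposition}\label{diagonal}
Let $T$ be a nonabelian simple group and let $m\geq2$. Then $G$ has no point-transitive normal subgroup $N=T^m$ with a point stabilizer $N_\alpha=\{(s,\ldots,s)\mid s\in T\}$.
\end{proposition}

\begin{proof}
Suppose that $N$ exists, so that $v=|T|^{m-1}$. A group of twice odd order has a subgroup of index $2$, so $|T|$, and hence $v$, is odd or divisible by $4$. Thus Lemma \ref{normal} applies to $N$.

Since $T$ is not a $2$-group, it has an element $s$ of odd prime order $p$. Put
\[x=(s,1,\ldots,1),\qquad g=(s,s,\ldots,s),\qquad H=\langle s\rangle\times T^{m-1}\leq N.\]
Then $|H|=pv$, $H_\alpha=\langle g\rangle$, and $x$ is central in $H$. The points $\alpha^{x^{-1}},\alpha,\alpha^x$ are distinct, since $x,x^2\notin N_\alpha$. They are all fixed by $g$, so $g$ fixes the block $B_0$ through them.

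We claim that, for $y\in\{x,x^{-1}\}$, the element $g$ fixes every block $B$ containing $\alpha$ and $\alpha^y$. We may assume that $B\neq B_0$. Then $\alpha^{y^{-1}}$ lies in $B^{y^{-1}}$ but not in $B$, so $B\cap B^{y^{-1}}$ has at most two points. This set contains $\alpha$, and it is invariant under $H_B$ because $y$ is central in $H$. Hence $[H_B:H_{\alpha B}]\leq2$. On the other hand, $[H:H_B]\leq v$ by Lemma \ref{normal}, so $|H_B|\geq p\geq3$. Therefore $H_{\alpha B}$ is a nontrivial subgroup of the group $\langle g\rangle$ of order $p$, and the claim follows.

Now let $\gamma$ be a point outside $B_0$. The blocks through $\{\alpha,\alpha^x,\gamma\}$ and $\{\alpha,\alpha^{x^{-1}},\gamma\}$ are distinct, since otherwise both would be $B_0$. So their intersection is $\{\alpha,\gamma\}$. As $g$ fixes both blocks and the point $\alpha$, it fixes $\gamma$. By Lemma \ref{param}(ii), $g$ therefore has at least $v-k\geq v/2$ fixed points.

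However, each point is $\alpha^h$ for a unique $h=(1,h_2,\ldots,h_m)\in N$. This point is fixed by $g$ exactly when $hgh^{-1}\in N_\alpha$, that is, when every $h_i$ centralizes $s$. Since $T$ has trivial centre and no subgroup of index $2$, the number of fixed points of $g$ is $|C_T(s)|^{m-1}\leq v/3$, a contradiction.
\end{proof}

The other two types are excluded by a count that does not involve the socle.

\begin{proposition}\label{product}
Suppose that $\mathcal{P}=\mathcal{Q}^m$, where $m\geq2$ and $|\mathcal{Q}|=w\geq3$. Then $G$ is not contained in $\Sym(\mathcal{Q})\wr S_m$ in product action.
\end{proposition}

\begin{proof}
Suppose that it is. Put $j=\lfloor m/2\rfloor$ and $u=w^j$, so that $u\geq3$ and $u^2\leq w^m=v$. We show that $b\leq v(u-1)$, which contradicts Lemma \ref{param}(iii).

Let $\mathcal{X}$ be the set of triples whose three points agree in all but one coordinate. It is nonempty and $G$-invariant, so by Lemma \ref{triples}, $b$ divides
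\[|\mathcal{X}|=mw^{m-1}\binom{w}{3}=\frac{m}{6}\,v(w-1)(w-2).\]
If $m\geq4$, then $j\geq2$ and $m\leq2j+1\leq6w^{j-2}$. Hence
\[b\leq|\mathcal{X}|\leq vw^{j-2}(w^2-1)\leq v(u-1).\]

Now let $m=2$ or $3$. Then $u=w$, and $b$ divides $v(w-1)(w-2)$ because $m$ divides $6$. Let $\mathcal{Y}$ be the set of all triples of the form
\begin{align*}
&\{(a_1,a_2),\ (c_1,a_2),\ (a_1,c_2)\}&&\text{if } m=2,\\
&\{(c_1,a_2,a_3),\ (a_1,c_2,a_3),\ (a_1,a_2,c_3)\}&&\text{if } m=3,
\end{align*}
where $a_i\neq c_i$ for each $i$. This set is also $G$-invariant. In coordinate $i$ the entry $a_i$ occurs twice and $c_i$ once, so the triple determines every $a_i$ and $c_i$. Thus $|\mathcal{Y}|=v(w-1)^m$. By Lemma \ref{triples}, $b$ divides
\[\gcd\bigl(v(w-1)(w-2),\ v(w-1)^m\bigr)=v(w-1),\]
and again $b\leq v(u-1)$.
\end{proof}

\begin{proofof}
If $G$ were neither affine nor almost simple, then case (i) or case (ii) of Theorem \ref{ONS} would hold. Proposition \ref{diagonal} excludes the first, and Proposition \ref{product} excludes the second.
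\end{proofof}

\begin{thebibliography}{99}

\bibitem{ADDP} S.H. Alavi, A. Daneshkhah, A. Devillers and C.E. Praeger, Block-transitive two-designs based on grids, arXiv:2201.01143 (2022).

\bibitem{CP1} P.J. Cameron and C.E. Praeger, Block-transitive $t$-designs I: point-imprimitive designs, Discrete Math. 118 (1993), 33--43.

\bibitem{CP2} P.J. Cameron and C.E. Praeger, Block-transitive $t$-designs II: large $t$, in: Finite Geometry and Combinatorics, London Math. Soc. Lecture Note Ser. 191, Cambridge Univ. Press, 1993, 103--119.

\bibitem{Camina} A.R. Camina, The socle of automorphism groups of linear spaces, Bull. London Math. Soc. 28 (1996), 269--272.

\bibitem{GL} Y. Gan and W. Liu, Block-transitive point-primitive automorphism groups of Steiner $3$-designs, arXiv:2112.00466 (2021). Published as: Block-transitive automorphism groups of Steiner $3$-designs, Discrete Math. 346 (2023). Our comparisons refer to the arXiv text.

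\bibitem{Huber} M. Huber, The classification of flag-transitive Steiner $3$-designs, Adv. Geom. 5 (2005), 195--221.

\bibitem{LLY} T. Lan, W. Liu and F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs on exceptional groups of Lie type, arXiv:2305.08052 (2023).

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, J. Austral. Math. Soc. Ser. A 44 (1988), 389--396.

\bibitem{ZY} X. Zhan and M. Yang, Block-transitive automorphism groups on $3$-designs with small block size, arXiv:2008.09992 (2020).

\end{thebibliography}

\end{document}
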